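# A short proof of the Yang–Stufken complete class theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Stufken (2012) showed that, under a Chebyshev condition, every design is dominated in the Loewner order by a design with few support points. Their proof and the later one of Dette and Schorning (2013) both rest on the theory of principal representations of moment spaces. We give a half-page proof that uses only the cofactor expansion of a determinant and the compactness of the convex hull of a compact curve. We also prove Yang and Stufken's derivative criterion and the refinements stated by Dette and Schorning. No result about Chebyshev systems is assumed.

## 1. The theorem and its earlier proofs

### Setting

A *design* is a finitely supported probability measure on an interval $[A,B]$, where $A<B$. For a finitely supported signed measure $\mu$ and a scalar or matrix function $f$, write $\mu(f)=\int f\,d\mu$. For symmetric matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite, and $X\succ Y$ that it is positive definite.

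The information matrix of a design $\xi$ is
$$I_\xi=P\,\xi(C)\,P^T,$$
where $P$ is a fixed nonsingular matrix and $C$ is a continuous function from $[A,B]$ to the symmetric $p\times p$ matrices. Both may depend on the model parameter, which is fixed throughout. A class of designs is *complete* if for every design $\xi$ it contains a design $\xi^*$ with $I_{\xi^*}\succeq I_\xi$.

Fix $1\le p_1<p$, and let $G$ be the lower right $p_1\times p_1$ block of $C$, called $C_{22}$ in [YS12]. Let $\Psi_0=1$, and let $\Psi_1,\dots,\Psi_{k-1}$ be a maximal linearly independent set of nonconstant entries in the first $p-p_1$ columns of $C$. All we use about this choice is that

> every entry of $C$ outside the block $G$ is a linear combination of $\Psi_0,\dots,\Psi_{k-1}$.

We call $\xi(\Psi_0),\dots,\xi(\Psi_{k-1})$ the *moments* of $\xi$.

Continuous functions $u_0,\dots,u_m$ form a *Chebyshev system* if $\det\big(u_l(z_i)\big)_{l,i=0}^m>0$ whenever $A\le z_0<\dots<z_m\le B$. For a sign $\sigma\in\{+1,-1\}$, the hypothesis of Yang and Stufken is:

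> **(H)** $\{\Psi_0,\dots,\Psi_{k-1}\}$ is a Chebyshev system, and so is $\{\Psi_0,\dots,\Psi_{k-1},\ \sigma\,Q^TGQ\}$ for every nonzero $Q\in\mathbb R^{p_1}$.

**Theorem 1** ([YS12, Theorem 1]). *Assume (H), and define a class $\Xi_\sigma$ of designs as follows.*

| Case | $k$ | $\sigma$ | $\Xi_\sigma$ consists of the designs on |
|---|---|---|---|
| (a) | $2n-1$ | $+1$ | at most $n$ points, including $B$ |
| (b) | $2n-1$ | $-1$ | at most $n$ points, including $A$ |
| (c) | $2n$ | $+1$ | at most $n+1$ points, including $A$ and $B$ |
| (d) | $2n$ | $-1$ | at most $n$ points |

*Then $\Xi_\sigma$ is complete. More precisely, for every design $\xi$ there is $\xi^*\in\Xi_\sigma$ with*
$$\xi^*(\Psi_l)=\xi(\Psi_l)\quad(0\le l<k),\qquad \xi^*(G)\succeq\xi(G).\tag{1}$$

Condition (1) gives $I_{\xi^*}\succeq I_\xi$, because $\xi^*(C)-\xi(C)$ is then zero outside a positive semidefinite diagonal block.

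As usual, a named endpoint may have weight zero. This convention is explicit in [HYS15, §2.1], and the theorem is false without it [DM11, Remark 3.2(c)]. Section 4 shows that the named endpoints have positive weight unless $\xi$ is the only design with its moments.

### Previous proofs

Results of this kind go back to de la Garza [dlG54]. The case $p_1=1$ was developed by Yang and Stufken [YS09], Yang [Y10], and Dette and Melas [DM11]. I know of two proofs of Theorem 1.

**Yang and Stufken [YS12]** start from the scalar theorem [DM11, Theorem 3.1], whose proof uses the moment theory in Karlin and Studden [KS66, Chapter II]. They show that the old and new support points interlace, transfer the inequality from one vector $Q$ to all $Q$, and then induct on the size of the support.

**Dette and Schorning [DS13]** give the simplest earlier proof I know. They maximize $\eta(Q^TGQ)$, separately for each $Q$, over designs $\eta$ with given moments. They treat boundary and interior points of the moment space separately, and they need three facts:

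1. Boundary points of a Chebyshev moment space are characterized by the index of their representations.
2. At an interior point, the maximizer is an upper or lower principal representation, according to the sign $\sigma$.
3. That representation is unique, and hence independent of $Q$.

The first two facts are quoted from [KS66, Chapter II], where they rest on the construction of nonnegative generalized polynomials with prescribed zeros. Together the three facts amount to the Markov–Krein theorem (see the survey [Pi11]), which already contains the support bounds.

### What is new

The contribution of this note is the proof in Section 2, which needs none of these three facts. It makes two changes.

- We impose the Loewner inequality as a *constraint* and maximize the trace, once. There is then no dependence on $Q$ to remove.
- We bound the support of the maximizer by adding a *small* multiple of an explicit alternating signed measure. This only requires the negative atoms to lie in the support. The positive atoms can go anywhere in the gaps, so there are no equations to solve for new support points.

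The ingredients are classical. The signed measure is a generalized divided difference (cf. [KS66, Chapter XI]). Its alternating signs appear in [YS12, Propositions 1 and 2], where they are used to compare two designs whose existence is already known. Similar determinant signs underlie Prékopa's treatment of discrete moment problems [Pr90]. Choosing an extremal design by compactness is standard and is done in [DM11]. I have not found these ingredients combined as below.

## 2. Proof of Theorem 1

**Step 1: an improving direction.** Given nodes $A\le z_0<\dots<z_k\le B$, define a signed measure $\nu$ on these nodes by
$$
\nu(f)=\sigma\det\begin{pmatrix}
\Psi_0(z_0)&\cdots&\Psi_0(z_k)\\
\vdots&&\vdots\\
\Psi_{k-1}(z_0)&\cdots&\Psi_{k-1}(z_k)\\
f(z_0)&\cdots&f(z_k)
\end{pmatrix}
=\sum_{i=0}^k\sigma(-1)^{k-i}D_i\,f(z_i).
$$
Here $D_i$ is the minor obtained by deleting the last row and the column of $z_i$. By the first half of (H), every $D_i$ is positive. So the weights of $\nu$ alternate in sign, and the last one has sign $\sigma$. Moreover,
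$$\nu(\Psi_l)=0\quad(0\le l<k),\qquad \nu(G)\succ0.\tag{2}$$
The equalities hold because the determinant has a repeated row. The inequality is the second half of (H), since $Q^T\nu(G)Q=\nu(Q^TGQ)$.

**Step 2: an extremal design.** As $\eta$ ranges over all designs, the point $\big(\eta(\Psi_0),\dots,\eta(\Psi_{k-1}),\eta(G)\big)$ ranges over the convex hull of a compact curve in a finite-dimensional space. This hull is compact. The conditions (1) define a closed subset of it, which is nonempty because $\xi$ satisfies them. So among the designs satisfying (1) we can choose one, $\xi^*$, that maximizes $\operatorname{tr}\xi^*(G)$.

*No measure $\nu$ from Step 1 has all its negative nodes in the support of $\xi^*$.* Otherwise $\xi^*+\varepsilon\nu$ would be nonnegative for small $\varepsilon>0$. By (2), it would have total mass one, satisfy (1), and give a larger trace.

**Step 3: counting.** The negative nodes of $\nu$ can be prescribed as follows.

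| Case | Signs at $z_0,\dots,z_k$ | The negative nodes can be |
|---|---|---|
| (a) | $-+\cdots-+$ | any $n$ points of $[A,B)$ |
| (b) | $+-\cdots+-$ | any $n$ points of $(A,B]$ |
| (c) | $+-+\cdots-+$ | any $n$ points of $(A,B)$ |
| (d) | $-+-\cdots+-$ | any $n+1$ points of $[A,B]$ |

Indeed, put a positive node midway between each two consecutive prescribed points. Add $A$ if the pattern begins with $+$, and add $B$ if it ends with $+$.

By Step 2, the support of $\xi^*$ contains no set of the kind in the last column. Thus, apart from the named endpoints, it has at most $n-1$ points in cases (a)–(c). In case (d) it has at most $n$ points. Hence $\xi^*\in\Xi_\sigma$. ∎

## 3. The derivative criterion

Yang and Stufken's second theorem gives a convenient way to check (H). For functions $v_1,\dots,v_m$, define
$$f_{l,1}=v_l',\qquad f_{l,t}=\left(\frac{f_{l,t-1}}{f_{t-1,t-1}}\right)'\quad(2\le t\le l\le m).\tag{3}$$
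We call $f_{1,1},\dots,f_{m,m}$ the *pivots*. The last function may be matrix-valued, in which case it is differentiated entrywise.

**Theorem 2** ([YS12, Theorem 2]). *Suppose that the functions (3) formed from $\Psi_1,\dots,\Psi_{k-1},G$ exist on $(A,B)$. Put $F=f_{1,1}\cdots f_{k,k}$, and suppose that $\sigma F\succ0$ on $(A,B)$. Then the conclusion of Theorem 1 holds.*

The proof is the classical mean value argument (cf. [KS66, Chapter XI] and [YS12, Proposition 4]), with the signs carried along. We include it to keep the note self-contained.

**Lemma.** *Let $v_0=1,v_1,\dots,v_m$ be continuous real functions on $[A,B]$. Suppose that the functions (3) exist on $(A,B)$ and that each pivot $f_{t,t}$ has constant sign $s_t\in\{\pm1\}$ there. Then, for $A\le z_0<\dots<z_m\le B$, the determinant $\Delta=\det\big(v_l(z_i)\big)_{l,i=0}^m$ has sign $s_1^m s_2^{m-1}\cdots s_m$.*

*Proof.* We induct on $m$. For $m=0$ we have $\Delta=1$. For $m\ge1$, put $v=(v_1,\dots,v_m)^T$. Taking differences of adjacent columns gives
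$$\Delta=\det\big[v(z_1)-v(z_0),\ \dots,\ v(z_m)-v(z_{m-1})\big].$$
With the other columns fixed, this determinant is a linear form in column $i$. The scalar mean value theorem therefore lets us replace that column by $(z_i-z_{i-1})\,v'(y_i)$, for some $y_i\in(z_{i-1},z_i)$, without changing $\Delta$. Do this for each column in turn, and then factor out the first entry of each column:
$$\Delta=\Delta_1\prod_{i=1}^m(z_i-z_{i-1})\,f_{1,1}(y_i).$$
Here $\Delta_1$ is the determinant of the functions $1,\ f_{2,1}/f_{1,1},\dots,f_{m,1}/f_{1,1}$ at $y_1<\dots<y_m$. These functions are continuous on $[y_1,y_m]$, and their pivots are $f_{2,2},\dots,f_{m,m}$. By induction, $\Delta_1$ has sign $s_2^{m-1}\cdots s_m$. The product has sign $s_1^m$. ∎

*Proof of Theorem 2.* Fix $Q\neq0$. By linearity, the pivots of $\Psi_1,\dots,\Psi_{k-1},Q^TGQ$ are
$$f_{1,1},\ \dots,\ f_{k-1,k-1},\ Q^Tf_{k,k}Q.$$
Their product $Q^TFQ$ has sign $\sigma$, so none of them vanishes. Each is a derivative, so by Darboux's theorem they have constant signs $s_1,\dots,s_k$, and $s_1\cdots s_k=\sigma$.

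By the Lemma, the determinants of $\Psi_0,\dots,\Psi_{k-1}$ have sign $\tau=s_1^{k-1}\cdots s_{k-1}$, which does not depend on $Q$. Those of $\Psi_0,\dots,\Psi_{k-1},Q^TGQ$ have sign $\tau s_1\cdots s_k=\tau\sigma$.

If $\tau=1$, this is (H). If $\tau=-1$, then $k\ge2$ and (H) holds after replacing $\Psi_1$ by $-\Psi_1$. This replacement changes neither the span of the $\Psi_l$ nor condition (1). In both cases Theorem 1 applies. ∎

As noted in [YS12], an endpoint not named in the conclusion may be infinite. To see this, apply the theorem on a compact subinterval that contains the support of $\xi$ and any named endpoint.

## 4. Uniqueness, strictness and endpoint weights

Theorems 1 and 2 are now proved. The earlier proofs also give strict improvement [YS12, Lemma 1] and a dichotomy according to the index [DS13, Theorem 3.1]. Both follow from Section 2 by counting, so nothing is lost by avoiding moment theory.

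The *index* of a design is $m+e/2$, where $m$ is the number of its support points in $(A,B)$ and $e$ is the number in $\{A,B\}$.

**Proposition 3.** *Assume (H), and let $\xi$ and $\xi^*$ be as in Theorem 1.*

1. *$\xi^*$ is the only design in $\Xi_\sigma$ with the same moments as $\xi$.*
2. *If $\xi\ne\xi^*$, then $\xi^*(G)\succ\xi(G)$.*
3. *If $\xi$ has index less than $k/2$, then no other design has the same moments.*
4. *If $\xi$ has index at least $k/2$, then $\xi^*$ has exactly $n$ support points in cases (a), (b), (d), and exactly $n+1$ in case (c). In particular, the named endpoints have positive weight.*

*Proof.* By (H), the vectors $(\Psi_0(z),\dots,\Psi_{k-1}(z))$ at any $k$ or fewer distinct points are linearly independent. Hence:

> $(*)$ Two distinct designs with the same moments have together at least $k+1$ support points.

*Part 1.* Two designs in $\Xi_\sigma$ have together at most $2(n-1)+1$ support points in cases (a) and (b), at most $2(n-1)+2$ in case (c), and at most $2n$ in case (d). Each bound equals $k$, so $(*)$ gives uniqueness.

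*Part 2.* If $\xi\ne\xi^*$, then $\xi\notin\Xi_\sigma$ by part 1. By Step 3, some $\nu$ has all its negative nodes in the support of $\xi$. So $\eta=\xi+\varepsilon\nu$ is a design for small $\varepsilon>0$. It has the same moments as $\xi$, so $\eta^*=\xi^*$ by part 1. Therefore $\xi^*(G)\succeq\eta(G)\succ\xi(G)$.

*Parts 3 and 4.* Hypothesis (H) is unchanged when $(G,\sigma)$ is replaced by $(-G,-\sigma)$. Section 2 therefore also gives a design $\xi_*\in\Xi_{-\sigma}$ with the same moments as $\xi$ and with $\xi_*(G)\preceq\xi(G)$. Parts 1 and 2 apply to it, with the inequality reversed.

The index of $\xi$ is less than $k/2$ exactly when $\xi\in\Xi_{+1}\cap\Xi_{-1}$. Indeed, for $k=2n-1$ both conditions say that $m+\lceil e/2\rceil\le n-1$, and for $k=2n$ both say that $m+\lfloor e/2\rfloor\le n-1$. By part 1, they are equivalent to $\xi_*=\xi=\xi^*$.

Suppose that this holds, and let $\eta\ne\xi$ be a design with the same moments. Then $\eta_*=\eta^*=\xi$, so $\xi(G)\preceq\eta(G)\prec\xi(G)$. This contradiction proves part 3.

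Suppose that it fails. Then part 2 gives $\xi_*(G)\prec\xi^*(G)$, so $\xi_*\ne\xi^*$. By $(*)$, these two designs have together at least $k+1$ support points. The bounds on their support sizes in Theorem 1 add up to exactly $k+1$, so both bounds are attained. This proves part 4. ∎

## References

[dlG54] A. de la Garza, Spacing of information in polynomial regression, *Ann. Math. Statist.* **25** (1954), 123–130.

[DM11] H. Dette and V. B. Melas, A note on the de la Garza phenomenon for locally optimal designs, *Ann. Statist.* **39** (2011), 1266–1281. arXiv:1105.3575.

[DS13] H. Dette and K. Schorning, Complete classes of designs for nonlinear regression models and principal representations of moment spaces, *Ann. Statist.* **41** (2013), 1260–1267. arXiv:1306.4872.

[HYS15] L. Hu, M. Yang and J. Stufken, Saturated locally optimal designs under differentiable optimality criteria, *Ann. Statist.* **43** (2015), 30–56. arXiv:1411.7601.

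[KS66] S. Karlin and W. J. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, New York, 1966.

[Pi11] I. Pinelis, Tchebycheff systems and extremal problems for generalized moments: a brief survey, arXiv:1107.3493 (2011).

[Pr90] A. Prékopa, The discrete moment problem and linear programming, *Discrete Appl. Math.* **27** (1990), 235–254.

[Y10] M. Yang, On the de la Garza phenomenon, *Ann. Statist.* **38** (2010), 2499–2524. arXiv:0912.3861.

[YS09] M. Yang and J. Stufken, Support points of locally optimal designs for nonlinear models with two parameters, *Ann. Statist.* **37** (2009), 518–541.

[YS12] M. Yang and J. Stufken, Identifying locally optimal designs for nonlinear models: A simple extension with profound consequences, *Ann. Statist.* **40** (2012), 1665–1681. arXiv:1210.1058.
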